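\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\K}{\mathrm{K}}

\title{Everywhere complex sequences and\\ greedy marking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An infinite binary sequence is called everywhere complex if, for
some $\alpha>0$, all its $n$-bit substrings have Kolmogorov
complexity at least $\alpha n-O(1)$. Rumyantsev proved that every
probabilistic algorithm has zero probability of generating such a
sequence.

We give a short elementary proof. A greedy procedure shows that
the output is exponentially unlikely both to be everywhere complex
(with given constants) and to contain a given long string. A
computation of one expectation then finishes the argument.

The greedy procedure also gives a short proof of the companion
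theorem, where complexity is conditioned on the position of the
substring.
\end{abstract}

\section{Introduction}

This note is about sequences that have no simple substrings, and
about why coin tossing does not help to find them. We write
$\K(u)$ for the Kolmogorov complexity of a binary string $u$, and
$\K(u\mid v)$ for its complexity given $v$;
see~\cite{livitan}. Everything below holds for both plain and
prefix complexity.

A typical sequence of coin tosses contains every string, including
very simple ones. Nevertheless, Levin~\cite{dls} showed that for
each $\alpha<1$ one can make all $n$-bit substrings of an infinite
sequence have complexity at least $\alpha n-O(1)$. Other proofs
were found by Rumyantsev and Ushakov~\cite{ru}, who used the
Lov\'asz local lemma, and by Miller~\cite{miller}.

Rumyantsev~\cite{rum} then proved that such sequences are out of
reach for probabilistic algorithms, however small $\alpha>0$ is.
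His proof rests on a construction of random sets of ``forbidden''
strings, arranged in about $1/\alpha$ layers, such that every long
string is likely to have a forbidden substring. A good choice of
these sets exists by averaging. It is found by a search that needs
an approximation to the output distribution of the algorithm, and
since the output may be finite, this approximation requires advice
bits. Later Khan~\cite{khan} strengthened the theorem: a
Martin-L\"of random sequence that does not compute the halting
problem computes no everywhere complex sequence. Bienvenu and
Porter~\cite{bp} derived another strengthening from Rumyantsev's
proof: the corresponding effectively closed classes are deep.

Our aim is a simpler proof of Rumyantsev's theorem. We do not try
to hit most outputs with a set of simple strings. Instead we bound
the probability of \emph{one} substring at a time
(Lemma~\ref{rare}). As a result we need no random forbidden sets,
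no approximation of the output distribution and no advice, and
finite outputs need no separate treatment.

Two ingredients are borrowed. The idea of passing to longer and
longer blocks, gaining a fixed amount of compression each time few
different blocks occur, comes from~\cite[Lemma~3]{rum}; see
also~\cite{khan}. We use it in Lemma~\ref{descent}. Selecting
objects greedily and describing them by their ordinal numbers is a
standard tool in Kolmogorov complexity; see, e.g., the covering
arguments in~\cite{vs}.

\section{The results}

A \emph{probabilistic algorithm} reads independent fair random
bits and prints a binary sequence $\omega$ from left to right. The
output may be finite. We identify a \emph{run} of the algorithm
with its infinite sequence of random bits. The first $s$ steps of
a run depend only on the first $s$ of these bits.

Call a sequence \emph{$(\alpha,c)$-complex} if it is infinite and
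$$\K(u)\ge\alpha|u|-c$$
for each of its substrings $u$, where $|u|$ is the length of $u$.
Call it \emph{everywhere complex} if it is $(\alpha,c)$-complex
for some $\alpha\in(0,1)$ and some $c$.

\begin{theorem}[Rumyantsev]\label{main}
For every probabilistic algorithm, the probability that its output
is everywhere complex equals $0$.
\end{theorem}

\begin{theorem}[Rumyantsev]\label{position}
For every probabilistic algorithm, the following event has
probability $0$\textup{:} the output $\omega$ is infinite, and some
computable non-decreasing unbounded
$g\colon\mathbb{N}\to\mathbb{N}$ satisfies
$$\K(\omega_k\ldots\omega_{k+n-1}\mid k,n)\ge g(n)
  \quad\text{for all $k$ and $n$.}$$
\end{theorem}

These are Theorems~1 and~3 of~\cite{rum}, in full generality:
$\alpha$, $c$ and $g$ may depend on the run, and the output may be
finite with positive probability.

Both proofs use the same device. Whenever we see many unmarked
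runs that print the same string, we record this string and mark
these runs. The recorded strings are simple, so a run with a
complex output is never marked. We begin with
Theorem~\ref{position}, where nothing else is needed. The proof of
Theorem~\ref{main} can be read independently.

\section{Proof of Theorem~\ref{position}}

\begin{proof}
There are countably many computable functions, so we may fix $g$.
Let $G$ be the set of runs whose output has the stated property
for this $g$. Suppose that $\Pr[G]>\varepsilon$ for some rational
$\varepsilon>0$.

Given $n$, start with no runs marked and perform rounds
$k=0,1,2,\ldots$ In round $k$, search for a number $s$ and an
$n$-bit string $u_k$ such that the unmarked runs that print $u_k$
at position $k$ within $s$ steps have probability greater than
$\varepsilon2^{-n}$. When such a pair is found, mark these runs and
go to the next round. Each set of runs considered here depends on
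finitely many random bits, so the procedure is effective.

Hence $\K(u_k\mid k,n)\le C$ whenever $u_k$ is defined, where $C$
depends on neither $k$ nor $n$. Choose $n$ with $g(n)>C$. Then no
run in $G$ is ever marked. Therefore every round terminates: one
of the $2^n$ strings is printed at position $k$ on a part of $G$
of probability greater than $\varepsilon 2^{-n}$, and for large $s$
this is already true within $s$ steps. We obtain infinitely many
disjoint sets of probability greater than $\varepsilon2^{-n}$,
which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Here marking shows that every long string is rare in complex
outputs.

\begin{lemma}\label{rare}
Fix a probabilistic algorithm, rational numbers
$0<\beta<\alpha<1$ and an integer $c$. Let $G$ be the set of runs
whose output $\omega$ is $(\alpha,c)$-complex. Then for all
sufficiently long strings $u$,
\begin{equation}\label{bound}
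\Pr[\text{$G$ and $\omega$ contains $u$}]\le 2^{-\beta|u|}.
\tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
Let $U_s(u)$ be the set of runs whose output after $s$ steps
contains $u$. Given $n$, start with an empty list and no runs
marked. For $s=1,2,\ldots$ go through all $n$-bit strings $u$ in
lexicographic order and apply the following rule:
\begin{quote}
if the unmarked runs in $U_s(u)$ have probability greater than
$2^{-\beta n}$, mark them and append $u$ to the list.
\end{quote}
At stage $s$ all the sets involved depend only on the first $s$
random bits, so the test is decidable, and the list can be
enumerated given $n$.

No run is marked twice, so the list has fewer than $2^{\beta n}$
entries. An entry is determined by $n$ and its ordinal number, so
its complexity is at most $\beta n+O(\log n)$. For large $n$ this
is less than $\alpha n-c$. Since the output of a marked run
contains an entry of the list, for these $n$ no run in $G$ is ever
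marked.

It follows that $\Pr[G\cap U_s(u)]\le2^{-\beta n}$ for all $s$ and
all $n$-bit $u$, since otherwise the rule would mark these runs at
stage $s$. Letting $s\to\infty$ gives~\eqref{bound}.
\end{proof}

The second lemma says that long strings cannot all be so rare. It
involves neither complexity nor computability.

\begin{lemma}\label{descent}
Let $\omega$ be a random binary sequence with an arbitrary
distribution, let $G$ be an event on which $\omega$ is infinite,
and let $\beta>0$. If \eqref{bound} holds for all sufficiently long
$u$, then $\Pr[G]=0$.
\end{lemma}

\begin{proof}
For $m\ge1$ and $B\subseteq\{0,1\}^m$, let $G_B$ be the event
``$G$ happens and $\omega$ is a concatenation of blocks from $B$''.
Call $B$ a \emph{dictionary} if $\Pr[G_B]>0$. A dictionary is
nonempty, so its \emph{rate} $(\log_2|B|)/m$ is nonnegative. If
$\Pr[G]>0$, then $\{0,1\}$ is a dictionary of rate $1$. To get a
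contradiction, it is enough to show that the rate can always be
lowered by at least $\beta/2$.

Let $B\subseteq\{0,1\}^m$ be a dictionary of rate $\rho$. Take a
multiple $n$ of $m$ so large that \eqref{bound} holds for $n$-bit
strings and $\Pr[G_B]\ge2^{-\beta n/2}$. On $G_B$, cut $\omega$
into consecutive $n$-bit blocks, and let $D$ be the set of blocks
obtained. There are only $|B|^{n/m}=2^{\rho n}$ candidates for
membership in $D$. Applying \eqref{bound} to each of them, we get
$$
\mathbb{E}\bigl[\,|D|\bigm| G_B\bigr]
\le 2^{\rho n}\cdot\frac{2^{-\beta n}}{\Pr[G_B]}
\le 2^{(\rho-\beta/2)n}.
$$
Since $D$ has finitely many possible values, it takes some value
$B'$ of size at most $2^{(\rho-\beta/2)n}$ with positive
probability. This $B'$ is a dictionary of rate at most
$\rho-\beta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An everywhere complex sequence is $(\alpha,c)$-complex for some
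rational $\alpha\in(0,1)$ and some integer $c$. For each of these
countably many pairs, Lemmas~\ref{rare} and~\ref{descent} with
$\beta=\alpha/2$ show that the output is $(\alpha,c)$-complex with
probability~$0$.
\end{proof}

The same argument gives the version for arbitrary
distributions~\cite[Theorem~4]{rum}.

\begin{theorem}[Rumyantsev]
Given $\alpha\in(0,1)$ and a probability distribution $P$ on
infinite binary sequences, one can choose sets
$A_n\subseteq\{0,1\}^n$ with $|A_n|\le2^{\alpha n}$ so that
$P$-almost every sequence contains an element of $A_n$ for
infinitely many~$n$.
\end{theorem}

\begin{proof}
Apply the marking rule with $\beta=\alpha$ to the sequences
themselves, measured by $P$. Now $U_s(u)$ consists of the sequences
whose first $s$ bits contain $u$, and the rule need not be
effective. Let $A_n$ be the set of $n$-bit strings listed; as
before, $|A_n|\le2^{\alpha n}$. Fix $n_0$, and let $G$ be the set
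of sequences that avoid $A_n$ for all $n\ge n_0$. For these $n$ no
element of $G$ is marked, so \eqref{bound} holds when
$|u|\ge n_0$. By Lemma~\ref{descent}, $P(G)=0$. Now take the union
over $n_0$.
\end{proof}

Finally, the consequence for mass problems follows as
in~\cite{rum}. Applying Theorem~\ref{main} to each of the countably
many oracle machines, we see that almost no oracle computes an
everywhere complex sequence. In particular, some Martin-L\"of
random sequence computes none, so the problem of finding an
everywhere complex sequence is not Muchnik reducible to that of
finding a random one.

\end{document}
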